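# Capture, Recollisions and Complete Deconfinement in the Superexponential Two-Body System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the scattering in the superexponential potential $|q_1|^{q_2}$, whose deconfinement transition has so far been explored numerically. We find a second transition, at the energy $E_*=e^2/4\approx1.847$, which belongs to no critical point of the potential. Below $E_*$ no trajectory makes arbitrarily deep excursions into the confining channel and returns. At $E_*$ and in an interval above it, the lengths of successive long excursions can be prescribed freely, up to a bounded error. This gives permanent capture, unbounded oscillatory motion and chaotic scattering with only two degrees of freedom. We also derive the exact transmission probability just above the saddle points, and prove that backscattering is absent for all $E\ge 11/2$.

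## I. Motivation and Introduction

Scattering systems with few degrees of freedom are a natural place to ask how complex motion arises from simple forces. The potential landscape is the usual first guide, since its saddle points fix the energies at which new regions become accessible.

Long-range attraction offers another source of complexity. A particle that almost escapes comes back after a long time, with a phase that depends sensitively on how it left. Sitnikov, Alekseev and Moser showed that this produces oscillatory motion and symbolic dynamics in the three-body problem [1–3]. Similar behaviour has been established for atom–surface scattering, provided that a certain coefficient does not vanish [4].

Superexponential potentials, in which base and exponent are both dynamical variables, were introduced by Schmelcher [5–7]. For the two-body case, Ref. [6] identified a confining channel that is joined to regions of free motion by two saddle points at energy $E=1$. Its simulations show backscattering at $E=1.5$ and no backscattering peak at $E=2.5$, and they extend to $E=5.5$. The many-body sequel [7] found recollisions with widely varying amplitudes. It showed that these cannot occur for two bodies below the saddle energy, and regarded them as a many-body effect.

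In this work we prove that the two-body system already has recollisions of arbitrarily large amplitude, and we determine the exact energy at which they set in. We also obtain exact results for both ends of the deconfinement transition. The winding mechanism is that of Refs. [1–3]. We implement it with the path-stretching idea of Kennedy and Yorke and of Papini and Zanolin [8, 9], which needs no transversality. No simulation is used, and all decimals are rounded values of elementary expressions.

Section II collects the basic properties of the flow and states the results. Section III contains the proofs: it treats the remote channel (A), individual trajectories (B), families of trajectories (C) and transmission (D). Section IV concludes.

## II. The Two-Body Potential and Its Flow

The Hamiltonian is
$$\mathcal H=\tfrac12(p_1^2+p_2^2)+|q_1|^{q_2},$$
without the smoothing used for the numerics of Ref. [6]. We put $x=|q_1|$, $y=q_2$, $u=\dot x$, $w=\dot y$ and $V=x^y$, and call $y$ the height. Then
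$$\dot u=-yV/x,\qquad \dot w=-V\ln x, \tag{1}$$
and $u$ changes sign on the axis $x=0$. The transverse energy is
$$h=u^2/2+V=E-w^2/2 .$$
On the lines $x=1$ and $y=0$ the speed equals $\rho=\sqrt{2(E-1)}$. We first deal with the singularity on the axis.

**Lemma 1.** *A trajectory with $h>0$ continues uniquely, and $(x,y,w)$ depend continuously on the initial state, unless it reaches the origin with $h\le1$. In that case we let it end there.*

*Proof.* Since $V\le E$, the axis cannot be reached at $y<0$. For $y>0$ we have $\dot h=wV\ln V/y$, which is locally $O(h|\ln h|)$ for small $h$, so $h$ cannot vanish. Hence $u\neq0$ near the axis, and we may use
$$\frac{dy}{dx}=\frac wu,\qquad \frac{dw}{dx}=-\frac{V\ln x}{u},\qquad u=\pm\sqrt{2E-w^2-2V}. \tag{2}$$
This system is Lipschitz in $(y,w)$.

For the origin, consider a visit to a narrow strip $x\le r$ with $h\ge h_0>1$. A zero of $u$ there has $V>1$, so $y<0$ and it is a minimum of $x$. Thus $x$ falls once and rises once.

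Where $V\le(1+h_0)/2$, the speed $|u|$ is bounded below. Elsewhere $y<0$, and
$$dt=\frac{x|\ln x|}{V\ln V}\,du,\qquad dw=\frac{x\ln^2x}{\ln V}\,du .$$
As $y(t)$ is convex in the strip, $y<0$ holds on a single time interval, on which $u$ increases. The visit therefore lasts $O(r|\ln r|)$ and changes $w$ by $O(r\ln^2r)$.

On a trajectory through the origin this gives $y=O(x|\ln x|)$, so $V\to1$ and $u$ has nonzero limits. The Lipschitz constant of (2) is then $O(\ln^2x)$, which is integrable. So there is a unique continuation with continuous $w$. By the strip estimate, neighbouring trajectories converge to it. ∎

With $q_1$ changing sign on the axis, these are $C^1$ solutions of Newton's equations with an integrable force. We shall use three consequences of (1).

**(P1)** The open sets
$$\{yw>0,\ h<1\}\quad\text{and}\quad\{y<0,\ w<0,\ x>1,\ u>0\}$$
are forward invariant, and $|w|$ does not decrease in them. A state with $y>0$, $w>0$, $h=1$ enters the first set at once.

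Every trajectory with $w\le0$ and $y\to-\infty$ enters one of the two sets. Indeed, $x(t)$ is convex for $y<0$. Either $u$ becomes positive, or $u\to0$ and $\int|y|V\,dt/x<\infty$, which forces $\liminf h=0$.

**(P2)** In the region $y\ge0$, $x\ge2$ we have $\dot w\le-\ln2$. Each stay there has bounded duration and length.

**(P3)** For $E>1$, no trajectory remains bounded forever with $y$ monotone. Otherwise $\int|w|\,dt<\infty$, and $w\to0$ because $\dot w$ is bounded below. By the strip estimate there is a limit trajectory off the axis with $w\equiv0$. It has $x\equiv1$, which requires $E=1$.

A trajectory is *incoming* if $y\to+\infty$ as $t\to-\infty$. As $t\to+\infty$, it is

- *reflected* if $y\to+\infty$;
- *transmitted* if $x-y\to+\infty$;
- *oscillatory* if $\limsup y=+\infty$ and $\liminf y<+\infty$.

Let $T(E)$ be the transmitted fraction of the incoming trajectories, measured by the invariant flux $du\wedge dx+dw\wedge dy$. A *swing* is the arc between two consecutive axis crossings. An *excursion* above $Y$ is a maximal arc in $y>Y$ of finite duration.

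**Theorem.** *Let $E_*=e^2/4$.*

1. *For $0<E<E_*$ there are no oscillatory trajectories, and the excursions above any fixed height are uniformly bounded.*

2. *There is $\delta>0$ such that, for each $E\in[E_*,E_*+\delta]$, there are constants $Y,N_0,K$ with the following property. For every doubly infinite sequence $N_k>N_0$, some trajectory makes successive excursions above $Y$ whose numbers of swings satisfy*
$$N_k\le\nu_k\le N_k+K. \tag{3}$$
*Every one-sided infinite sequence is realized by an incoming trajectory. Every finite sequence is realized both by a reflected and by a transmitted incoming trajectory. In particular, oscillatory trajectories exist. The flow has a compact invariant set of positive topological entropy.*

3. *For $E$ slightly above $1$,*
$$T(E)=\frac{S(E)}{2\sqrt{2E}}=\frac{\pi}{\sqrt2}\,(E-1)+O\big((E-1)^2\big), \tag{4}$$
*where $S=\oint p\cdot dq$ is the action of the Lyapunov orbit at either saddle. Moreover, $0<T(E)<1$ for $1<E\le E_*+\delta$.*

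4. *For $E\ge11/2$ no incoming trajectory is reflected, and $T(E)=1$.*

## III. Two-Body Dynamics

### A. Dynamics in the Confined Channel: The Asymptotic Region

Put $s=1/y$. Consider a swing at large height on which $h\ge\frac12\min(1,E)$ at some instant. Along it $u$ decreases and $dw/du=sx\ln x=O(s)$, so $h$ stays away from zero. The identities
$$\frac{d(xu)}{dt}=2h-(y+2)V,\qquad \int yV\,dt=\int x\,|du|$$
show that its duration lies between two positive constants.

The variable $\eta=u/\sqrt{2h}$ runs from $1$ to $-1$, and $V=h(1-\eta^2)$. Equation (1) gives exactly
$$\frac{dw}{d\eta}=\frac{\sqrt{2h}\,s^2V^s\ln V}{1+\eta\,w s\,x\ln x/\sqrt{2h}} . \tag{5}$$
Since $\ln(1-\eta^2)$ is integrable, $w$ varies by $O(s^2)$ over the swing.

Now let $W=y^2w$. We can fix $C$ such that, at large height, $W$ varies by less than $C$ on every swing that meets the window $|W|\le7C$. On such a swing $y$ varies by $O(s^2)$, $h=E+O(s^4)$, and the denominator of (5) is $1+O(s^3)$. Expand $V^s$ and use $\int_{-1}^1\ln(1-\eta^2)\,d\eta=4\ln2-4$. The net change over the swing is
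$$\Delta W=-2\sqrt{2E}\,\Big[\ln\frac{E}{E_*}+\kappa s\Big]+O(s^2),\qquad 
\kappa=\frac12\int_{-1}^1\ln^2[E(1-\eta^2)]\,d\eta>0 . \tag{6}$$

Slow longitudinal motion thus feels a mean force of Coulomb type. It is repulsive below $E_*$ and attractive above. At $E_*$ the next term takes over, and it is attractive.

**Lemma 2.** *There are $A,Y_0>0$, depending on $E$, such that the following holds for every arc in $y\ge Y_0$.*

*(a) Its duration is bounded in terms of its maximal height.*

*(b) Let $E\ge E_*$. If $|W|\le2A$ at a height $y_1$, the arc stays below $y_1+1$. If $W\le A/3$ at some instant, then $W<A$ at all later instants.*

*(c) Let $E<E_*$. If $|W|\le2A$ at a height $y_1\ge Y_0+1$, the entire trajectory stays above $y_1-1$, and it is incoming and reflected.*

*Proof.* Take $A=3C$. For $E\ge E_*$, Eq. (6) gives $\Delta W\le-c/y$, with $c>0$, on every swing meeting the window. The values of $W$ at the axis crossings therefore traverse the window at most once, and downward. This takes $O(y)$ swings, during which the height changes by $O(1/y)$. Before the traversal $W>6C$, and after it $W<-6C$. This proves (a) and the first part of (b).

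If $W\le C$ at some instant, then $W<2C$ at all later crossings, and so $W<3C$ at all later times.

For $E<E_*$ the traversal is upward, which gives (a) and (c). ∎

Part 1 of the Theorem follows from (c), because $W=0$ at every maximum of $y$.

### B. Dynamics Above the Saddle Points: Individual Trajectories

By (1), the velocity $w$ can touch zero without changing sign only on the line $x=1$. The next lemma controls such contacts at every height.

**Lemma 3.** *Let $E_*\le E\le2$, and start at $x=1$, $y=a$, $w=0$.*

*(a) If $a\le1$ and $u=\rho$, then $x>1$ for all $t>0$. Hence $w<0$ and $y\to-\infty$.*

*(b) If $a\ge1$ and $u=-\rho$, then $w$ becomes negative before $y$ reaches $a+1$.*

*Proof of (a).* For $a\le0$ use (P1). Let $0<a\le1$, and note that $\rho>1.3$.

While $y\ge0$ and $x\ge1$ we have $\dot u\ge-y\ge-1$. Hence $x\ge1+z$ with $z=1.3t-t^2/2$. For $t\le2.6$ we have $0\le z\le0.845$, so $\dot w\le-\ln(1+z)\le-0.72z$. Therefore
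$$y\le1-0.156\,t^3+0.03\,t^4 .$$
This polynomial vanishes before $t=2.25$, and its integral up to that zero is below $1.6$. So $y$ vanishes at a time $t_0<2.25$, with $u(t_0)\ge-0.3$.

If $u(t_0)\ge0$ we are done. Otherwise $t_0>1.3$ and $x(t_0)>1.39$. Suppose that the trajectory returns to $x=1$. Until then $-0.3\le u\le0$, and $h$ decreases to a value at least $1$, so $V\ge0.955$. Thus $|w|$ grows by at least
$$\frac{0.955}{0.3}\int_1^{1.39}\ln x\,dx>0.2 .$$
Since $|w(t_0)|\ge\sqrt{\rho^2-0.09}>\rho-0.07$, this makes $|w|>\rho$. That means $h<1$, a contradiction.

*Proof of (b).* We compare the gain of $w$ in $x<1$ with the subsequent loss in $x>1$. Define
$$\sigma=\frac1{1+a}\le\frac12,\qquad h_\sigma=E_*-2\sigma(E_*-1.79),\qquad k(\sigma)=2\int_0^1\frac{|\ln\xi|\,d\xi}{\sqrt{2(h_\sigma-\xi^{1-\sigma})}},$$
$$B(h)=\int_{u^2\le2(h-1)}\ln(h-u^2/2)\,du=4\sqrt{2h}\,\operatorname{artanh}\sqrt{1-1/h}-4\sqrt{2(h-1)} .$$
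The integral of $\ln(E_*-u^2/2)$ over $u^2\le2E_*$ vanishes. Hence
$$k(0)=B(E_*)=:B_*=1.128\ldots$$

The function $k$ is convex, because $h_\sigma-\xi^{1-\sigma}$ is concave in $\sigma$. The mean of $\sqrt\xi$ under the weight $|\ln\xi|$ is $4/9$. Bounding the inverse square root by its chord gives
$$k(\tfrac12)\le2\Big(\frac{5/9}{\sqrt{3.58}}+\frac{4/9}{\sqrt{1.58}}\Big)<1.3 .$$
Thus $k\le1.3$ and $k\le B_*+0.35\sigma$.

The trajectory first runs to the axis and back to $x=1$, with $y\ge a$. As long as $h\ge h_\sigma$, the substitution $\xi=x^{1+a}$ shows that each leg raises $w$ by at most $\bar w/2$, where $\bar w=k\sigma^2$. Since $\bar w^2/2<0.11\sigma<E_*-h_\sigma$, the condition $h\ge h_\sigma$ persists.

Because $V\le x$, each leg lasts at most $\sqrt{3.58}-\sqrt{1.58}<2/3$. The trajectory therefore regains $x=1$ with $w\le\bar w$ and $y\le a+\bar w$.

In $x>1$ we have $\dot u\le-y$. While $w\ge0$, it follows that $d(y^2)\le2\bar w\,|du|$, and $u$ changes by at most $2\sqrt2$. Hence
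$$\sigma^2y^2\le(1-\sigma+1.3\sigma^3)^2+7.36\,\sigma^4\le1-\sigma/5 . \tag{7}$$
The last inequality holds at $\sigma=0$ and $\sigma=\frac12$, and so in between by convexity. In particular $y<a+1$ and $s>\sigma$.

Suppose that $w\ge0$ until the next return to $x=1$. On $[1.79,E_*]$ we have
$$B'(h)=\frac{4\operatorname{artanh}\sqrt{1-1/h}}{\sqrt{2h}}<1.745,$$
so $B(h_\sigma)\ge B_*-0.2\sigma>1.028$. Use $V^s\ge1+\sigma\ln V$, and apply the Cauchy–Schwarz inequality on the interval $u^2\le2(h_\sigma-1)$, whose length is below $2.604$. The loss of $w$ is then
$$\int s^2V^s\ln V\,|du|\ \ge\ \sigma^2\,\frac{B(h_\sigma)+\sigma B(h_\sigma)^2/2.604}{1-\sigma/5}\ \ge\ \sigma^2\,\frac{B_*+0.2\sigma}{1-\sigma/5}.$$
This exceeds $\sigma^2(B_*+0.4\sigma)>\bar w$, a contradiction. ∎

We also need one trajectory that comes to rest and retraces its path, called a return trajectory in Ref. [6].

**Lemma 4.** *For $E$ in some interval $[E_*,E_*+\delta]\subset[E_*,2]$ there is a continuous family of incoming trajectories with these properties:*

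- *Each descends with $w<0$ to a point of $y=0$ with $x>0$, and has $h<1$ at large height.*
- *The first descends further, comes to rest in $x<1$, and retraces its path.*
- *The last has $w<0$ forever, and $y\to-\infty$.*

*Proof.* We work at $E=E_*$. The final inequalities are strict and persist for nearby $E$.

*Step 1. Every state with $y=0$, $0<x\le\frac13$, $0<u\le0.835$ and $w>0$ reaches $h<1$ while $x<1$.*

Suppose that $h\ge1$ until $X=\frac13+0.835\,t$ equals $1$. Then $0<u\le0.835$, $x\le X$ and $y\le\rho t$. Also $V\ge1-u^2/2>1/e$, and in that range $x^y|\ln x|$ decreases with $x$. Hence
$$\dot w\ge X^{\rho t}|\ln X|\ge|\ln X|-\rho t\ln^2X .$$
We have $\rho/0.835<1.56$, and
$$\int_{1/3}^1|\ln X|\,dX>0.3004,\qquad \int_{1/3}^1(X-\tfrac13)\ln^2X\,dX<0.028 .$$
So $w$ gains more than $(0.3004-1.56\cdot0.028)/0.835>0.307$. It starts above $0.998$, and thus exceeds $\rho=1.3017\ldots$, contradicting $h\ge1$.

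*Step 2. A trajectory released from rest reaches such a state.*

Let $L=\ln E_*=0.6137\ldots$, and release it at $x=e^{-2.6}$, $y=-L/2.6$. In the region $x<1$, $y<0$ both $u$ and $w$ increase, and
$$du/dw=\ell/g,\qquad \ell=\ln V,\qquad g=x\ln^2x .$$
For $e^{-2.6}\le x\le e^{-1.5}$ we have $g>\frac12$. We claim that there, while $y\le0$,
$$\mu:=u/w<\tfrac23(2L+\ell). \tag{8}$$
This holds initially. At a first point of equality put $d=L-\ell>0$. Then $\mu-2\ell=4d/3$, so $w\,d\mu/dw\le-4d/3$. Also $0.8<\mu<1.3$, so $\mu/(1+\mu^2)>3/8$. Energy conservation now gives
$$-w\frac{d\ell}{dw}\le2(e^d-1)\frac{1+2\mu\ell}{1+\mu^2}<2(e^d-1)\Big(1-\frac d2\Big)\le2d .$$
Thus $\mu-\frac23\ell$ is strictly decreasing at that point, which is impossible. This proves (8).

By (8), the slope $dy/dx$ exceeds $1/(2L)$. If $y$ is still negative at $x=e^{-1.5}$, then $|y|<0.1148$ and $V<1.19$ there. So (8) applies when $V=1.19$, and gives
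$$\mu<0.9343,\qquad u<0.783,\qquad w>0.837 .$$
Afterwards $g>0.402$ as long as $x\le\frac13$. Then $du/dw<0.44$, and $\mu<0.9343$ persists. Using $-dV\ge w\,dw$, we find at $y=0$
$$x<e^{-1.5}+0.9343\cdot0.1148<\tfrac13,\qquad u<0.783+\frac{\int_1^{1.19}\ln V\,dV}{0.402\cdot0.837}<0.835 .$$

*Step 3.* Starting from this state on $y=0$, reduce $u$ to zero and then move $x$ to $1$. The states with $u=0$ reach $h<1$ at once, and the others do so by Step 1. Reverse time and apply (P1). ∎

### C. Dynamics Above the Saddle Points: Recollisions and Capture

Fix $E\in[E_*,E_*+\delta]$ and a large $Y\ge Y_0+2$. The family of Lemma 4 meets $y=Y$ in a path $\gamma$ of descending states with $h<1$. We also use the two annuli
$$\mathcal A^\pm=\{y=Y,\ \pm W\ge A,\ h\ge1\}.$$
Their coordinates are $h$ and the phase $\varphi=(1-\eta)/2$ modulo $1$, which advances by one in each swing.

Lemmas 2(b) and 3(b) give the following exclusion.

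**(P4)** An arc with $w\ge0$ that arrives at $y=Y$ with $W\ge A$ contains no state with $x=1$, $y\ge1$, $w=0$, $u<0$.

Indeed, such a state would lie above $Y-1$ by Lemma 3(b), and then $W$ could not reach $A$.

#### 1. A single collision

Call $z\in\mathcal A^-\cup\gamma$ *directly transmitted* if $w\le0$ forever and $y\to-\infty$. We claim that for every other $z$ the velocity $w$ has a first zero, which lies in $x<1$. We call it the *bottom*.

First, the descent cannot end at the origin. For $\gamma$ this is part of Lemma 4. For $\mathcal A^-$, the time reverse of (P1) gives $h>1$ during the descent in $y>0$, and $h$ increases near the origin.

Second, if $w<0$ forever, then $y\to-\infty$. Otherwise (P3) makes $x$ unbounded. By (P2) and convexity, eventually $y<0$ and $x>1$. Then $\dot w<0$, and $y\to-\infty$ after all.

Finally, a first zero of $w$ has $x\le1$, and if $x=1$ it has $u=\rho$. In the latter case $y\ge1$ is excluded by the time reverse of (P4), while $y\le1$ gives direct transmission by Lemma 3(a). This proves the claim.

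We say that $z$ makes a *U-turn* if $w>0$ after the bottom until the trajectory either arrives at $y=Y$ with $W\ge A$ or ends at the origin. If it arrives with $h\ge1$, we denote the arrival state by $G(z)\in\mathcal A^+$. All other U-turns are called *fast*.

**Lemma 5.** *The set of U-turns is closed. Every fast U-turn has a neighbourhood of fast U-turns. Every U-turn arriving with $W>A$ has a neighbourhood of U-turns. The map $G$ is continuous.*

*Proof.* Let $z$ be a limit of U-turns. By (P1) it is not directly transmitted, so it has a bottom, where $w$ changes sign. The bottoms of the approximating trajectories converge to it.

On U-turns, $x$ is uniformly bounded, by (P2) in $y\ge0$ and by convexity in $y<0$. The limit therefore ascends with $w\ge0$ and bounded $x$. By (P3) it reaches $y=Y$ or ends at the origin. In the first case $W\ge A$ on arrival. This follows by continuity if $W>0$, and $W=0$ is excluded by applying Lemma 2(b) to the approximating trajectories.

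A further zero of $w$ on the ascent would have $x=1$ and $u=-\rho$. For $y\ge1$ this contradicts (P4). For $y\le1$, Lemma 3(a) in reversed time says that $x>1$ at all earlier times, which is false at the bottom. Hence $z$ makes a U-turn.

The other assertions follow from Lemma 1, except when the U-turn ends at the origin. There $h=1$, so neighbouring trajectories pass close to the origin with $w$ close to $\rho$. Unless they also end there, they stay in $x\le\frac12$ for a fixed time while $w$ increases.

In the second half of that time $y$ is bounded away from zero, so $V\le1-c$ for a fixed $c>0$. If $h\ge1$ persisted, $|u|$ would be bounded below. Then $w$ would gain a fixed positive amount and exceed $\rho$. So the neighbouring trajectories reach $h<1$ and are fast. ∎

**Lemma 6.** *There is $K_0$ such that, on any path in $\mathcal A^-$ without directly transmitted states, the lifted phase stays in an interval of length $K_0$.*

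*Proof.* Let $n$ count the crossings of $x=1$ between the first axis crossing at $t>0$ and the bottom. These crossings are transversal. In $y>0$ this follows from $h>1$, and a tangency in $y\le0$ would lead to direct transmission by (P1).

Since $W\le-3C$ initially, the current swing and the next are completed before the bottom. Thus $n$ changes only when $\varphi$ passes an integer, and it then drops by two as $\varphi$ increases. So $n+2\lfloor\varphi\rfloor$ is constant along the path.

It remains to bound $n$. By convexity there are at most two crossings in $y\le0$. In $0\le y\le Y$, each passage through $\frac14\le x\le\frac12$ lasts at least $1/(4\sqrt{2E})$ and has $\dot w\ge4^{-Y}\ln2$. Since it ends with $w\le0$, it lowers $y$ by at least a fixed amount. Every inner part of a swing contains such a passage, so $n$ is uniformly bounded. ∎

By time reversal, the phase of $G(z)$ obeys the same bound along any path on which $G$ is defined.

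Lemma 5 has the following consequence.

**(P5)** A path from a fast U-turn to a state that makes no U-turn contains a subpath on which $G$ crosses $\mathcal A^+$ from the edge $h=1$ to the edge $W=A$.

To see this, take the maximal initial interval of U-turns. At its end $W=A$. Start the subpath at the supremum of the fast parameters in that interval.

Apply (P5) to $\gamma$ and reverse time. We obtain a path $\Gamma$ of fast U-turns that joins the two edges of $\mathcal A^-$.

#### 2. Repeated collisions

For a state in $\mathcal A^+$, let $\nu$ be the phase advance up to its first return to $y=Y$. Put $\nu=\infty$ if there is no return. By (P1), $\nu=\infty$ on the edge $h=1$, and $h>1$ throughout every excursion. So $\nu$ is comparable to the duration of a long excursion.

By Lemma 2(a), there is a bound $N_0$ for $\nu$ on excursions below $Y+2$. If $|W|<2A$ at the start or at the return, Lemma 2(b) gives $\nu\le N_0$ for that state and its neighbours. At all other returns the crossing is transversal. Near a state that never returns, $\nu$ tends to infinity. Hence:

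- $\max(\nu,N_0)$ is continuous, with values in $[N_0,\infty]$;
- it equals $N_0$ on the edge $W=A$;
- if $N_0<\nu<\infty$, the return state lies in $\mathcal A^-$.

Call a path in $\mathcal A^-$ a *coil* if the lifted phases of its endpoints differ by at least $K_0+2$. By Lemma 6, a coil contains a directly transmitted state. It also meets $\Gamma$, because some lift of $\Gamma$ separates its endpoints in the covering strip of the annulus. Thus (P5) applies to every coil, as it does to $\gamma$.

Given $N>N_0$, put $K=2K_0+2$. Within the subpath supplied by (P5), choose a closed piece on which $\nu$ runs from $N$ to $N+K$ and stays between these values. The phase at the return is $\varphi(G(z))+\nu$. Its first term changes by at most $K_0$, so the sum changes by at least $K_0+2$. Therefore the return states form a new coil.

Starting from $\gamma$, repeat this step with $N=N_1,N_2,\dots$ We obtain nested closed intervals of incoming trajectories that satisfy (3), and their intersection realizes the infinite sequence.

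For a finite sequence, the last coil contains a directly transmitted state. It also contains a state that $G$ maps to the edge $h=1$, and this state is reflected.

For a doubly infinite sequence, consider the states of $\mathcal A^-$ that realize $N_{-m},\dots,N_m$, with $N_0$ here denoting the term for their next excursion. By Lemma 5 and the continuity of the return, these sets are compact. They are nonempty and nested, so they have a common point.

Choosing $N_k\to\infty$ gives oscillatory motion, by Lemma 2(a). Choosing $N_k\in\{N,N+2K\}$ gives a compact invariant set with bounded return times, on which the return map factors onto the full shift on two symbols. Its entropy is therefore positive. This proves Part 2.

The intervals of $\gamma$ belonging to different binary sequences are disjoint, so all but countably many are single points. Each such point is a permanently captured trajectory, and is a limit of both reflected and transmitted ones.

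### D. Dynamics Above the Saddle Points: Transmission

#### 1. The incoming flux and the threshold law

Let $E>1$. The downward flux through $y=Y$ is the area of $\{x\ge0,\ u^2/2+x^Y\le E\}$, which tends to $2\sqrt{2E}$ as $Y\to\infty$.

Follow a state with $|w|\ge\varepsilon$ backward in time. By (5), $w$ changes by a total of $O(1/(\varepsilon Y))$ while $h\ge1$, and (P1) applies once $h<1$. For large $Y$ all these states are incoming. The total incoming flux is therefore $2\sqrt{2E}$.

Almost every incoming trajectory is reflected or transmitted. Those ending at the origin have zero flux, since the flux through a circle of radius $r$ is $O(r)$. The part of the energy shell over a compact region has finite volume, and incoming trajectories avoid it in the remote past. By Poincaré recurrence, almost all of them eventually leave it for good. Finally, $x\le E$ for $y\ge1$, so a trajectory going to infinity has either $y\to+\infty$ or $x-y\to+\infty$.

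Near the saddle, $V=1+(x-1)y+\dots$, so the stable mode has frequency one. We use the standard description of an analytic saddle-centre [10–12]. Slightly above the critical energy, the trajectories that pass through the neck are exactly those inside the stable and unstable cylinders of the Lyapunov orbit. Their flux in either direction is its action,
$$S(E)=2\pi(E-1)+O\big((E-1)^2\big).$$
Locally, the cylinders shrink to the stable and unstable branches of the saddle as $E\downarrow1$.

Both unstable branches lie in the open invariant set $\{yw>0,\ h<1\}$. For small $E-1$, every passage towards $y<0$ therefore belongs to an incoming, transmitted trajectory, which passes only once.

Conversely, every incoming transmitted trajectory crosses the line $y=x-1$. The accessible part of this line is a short segment across the neck. The transmitted flux is thus $S(E)$, which proves (4).

For any $E>1$, the trajectory through $x=1$, $y=0$ with $u=0$, $w<0$ is incoming and transmitted. By (P1) so are its neighbours, and hence $T>0$. An open set of reflected trajectories is given by Lemma 2(c) for $E<E_*$, and by Lemma 4 and (P1) for $E_*\le E\le E_*+\delta$. This proves Part 3.

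#### 2. Complete deconfinement

We now analyze transverse turning points, in the spirit of the no-recrossing argument of Pechukas and Pollak [13]. An *apex* is an instant with $u=0$, $x>0$ and $y\ge0$.

**Lemma 7.** *Let $E\ge11/2$. Consider an arc that starts with $w=0$ and then has $u>0$ and $w>0$. Its slope $m=w/u$ stays below $0.8$, and it cannot end at an apex.*

*Proof.* The arc starts in $x\le1$, at some height $a$. Put $L=\ln E$. The angle $\theta=\arctan m$ obeys
$$\frac{d\theta}{dx}=\frac{V\,(my/x-\ln x)}{2(E-V)} . \tag{9}$$

*Case $a\ge0$.* Put $b=1+a$. In $x\le1$ we have $u^2\ge8$ as long as $w\le1$. Hence
$$w\le\frac12\int_0^1x^a|\ln x|\,dx=\frac1{2b^2},$$
and this bound persists in $x>1$.

While $m\le1/(4b^2)$ we have $y\le bx$ for $x\ge1$. At points where $my/x\ge\ln x$, it follows that $\ln x\le1/(4b)$ and $V<1.4$, so $u>2$. Hence $m$ never reaches $1/(4b^2)$.

*Case $a<0$.* Let $m_0=4e^{-2}/L$, and note that $x\ln^2x\le4e^{-2}$ for $x\le1$. The initial slope is zero, or $x\ln^2x/L\le m_0$ if the arc starts from rest.

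Where $x<1$, $y<0$ and $m\ge m_0$, Eq. (9) gives
$$\frac{d\theta}{dx}\le|\ln x|\,\frac{V\ln(E/V)}{2L(E-V)}\le\frac{|\ln x|}{2L}.$$
Where $x<1$ and $y\ge0$, use $\vartheta=\arcsin(w/\rho)\ge\theta$, which equals $\theta$ at $y=0$. For $\vartheta\le\pi/4$,
$$\frac{d\vartheta}{dx}\le\frac{|\ln x|}{\rho^2\cos^2\vartheta}\le\frac{|\ln x|}{E-1}\le\frac{|\ln x|}{2L}.$$
Hence $\theta\le\arctan m_0+1/(2L)<0.601$ for $x\le1$.

While $m\le0.8$ we have $y\le0.8x$. In $x\ge1$, the condition $my/x\ge\ln x$ then requires $\ln x\le0.64$ and $V\le x^{1.52}<2.65$. So $\theta$ gains at most
$$\frac1{5.7}\int_1^{e^{0.64}}(0.64-\ln x)\,x^{1.52}\,dx<0.067 .$$
Since $0.668<\arctan0.8$, the slope never reaches $0.8$.

In either case, $u$ can vanish at the end of the arc only together with $w$, so that $V=E$. L'Hôpital's rule then gives $my/x=\ln x$. But we have just seen that this implies $V<2.65$. ∎

Suppose that an incoming trajectory is reflected. By Lemma 2(b), $w<0$ in the remote past and $w>0$ in the remote future. There are therefore two consecutive apexes with $w\le0$ at the first and $w\ge0$ at the second. Here we count $t=\pm\infty$ as an apex if the sequence of apexes stops in that direction.

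At an apex with $w=0$ we have $\dot w<0$. So $w$ is negative just after the first apex and positive just before the second. Between them, $u$ changes sign at most once, from negative to positive.

Hence either $u>0$ after the last zero of $w$ in this interval, or $u<0$ before the first. After reversing time if necessary, we obtain an arc as in Lemma 7. It either ends at an apex or has $y\to\infty$ with $x$ bounded. Both are impossible, which proves Part 4.

## IV. Conclusions and Outlook

The superexponential two-body system has a second characteristic energy besides that of its saddle points. At $E_*=e^2/4$ the mean force in the remote channel changes from repulsion to attraction. Reflection from the central barrier still occurs at this energy, and the two effects together produce capture, chaotic recollisions and oscillatory motion. Transmission starts linearly at $E=1$, with slope $\pi/\sqrt2$, and becomes complete at a finite energy.

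The value $E_*$ is the exact onset of oscillatory motion. We do not claim that bounded chaotic motion is absent below it, and we have not estimated the width $\delta$. Complete transmission concerns the original potential, since the smoothed one reflects the axial trajectory at every energy.

The supremum of the energies at which backscattering occurs lies in $(e^2/4,\,11/2]$. The simulations of Ref. [6], which use a different ensemble, suggest that it is below $2.5$, and determining it remains open. It would also be of interest to find how the change of sign in (6) affects the many-body models and their quantum versions.

## References

[1] K. A. Sitnikov, Dokl. Akad. Nauk SSSR **133**, 303 (1960).

[2] V. M. Alekseev, Math. USSR Sbornik **5**, 73 (1968).

[3] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).

[4] F. Borondo, E. Fontich and P. Martín, *Chaotic scattering of He atoms off a Cu surface with corrugated Morse potential*, arXiv:2401.05795.

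[5] P. Schmelcher, *Superexponential Self-Interacting Oscillator*, arXiv:1909.09792.

[6] P. Schmelcher, *Superexponential Interactions and the Dynamical Unfolding of Confined Degrees of Freedom*, arXiv:2001.07705.

[7] P. Schmelcher, *Many-Body Effects in Models with Superexponential Interactions*, arXiv:2011.13672.

[8] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[9] D. Papini and F. Zanolin, Fixed Point Theory Appl. **2004**, 113 (2004).

[10] J. Moser, Comm. Pure Appl. Math. **11**, 257 (1958).

[11] C. C. Conley, SIAM J. Appl. Math. **16**, 732 (1968).

[12] R. S. MacKay, Phys. Lett. A **145**, 425 (1990).

[13] P. Pechukas and E. Pollak, J. Chem. Phys. **71**, 2062 (1979).
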